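\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\medskip}

\begin{document}

\begin{frontmatter}
\title{Extremal functions for Trudinger--Moser inequalities of Adimurthi--Druet type without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y. Yang's theorems on extremal functions for Trudinger--Moser inequalities
of Adimurthi--Druet type, on planar domains and on closed surfaces, including the versions
involving higher eigenvalues. The argument works with an arbitrary maximizing sequence and rests on
the Cauchy--Schwarz inequality for the Green operator. Applied to two level sets, this inequality gives
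compactness outside a narrow range of values. Applied to a Gibbs density, it gives the sharp
concentration bound, and its equality case gives the test functions. Blow-up analysis, the
Carleson--Chang estimate and Lions' lemma are not used, and the Trudinger--Moser inequality is
obtained along the way.
\end{abstract}
\end{frontmatter}

\section{Introduction}

For a smooth bounded domain $\Omega\subset\R^2$, the inequality of N. Trudinger \cite{Trudinger} and
J. Moser \cite{Moser} reads
\begin{equation}\label{TM}
\sup_{u\in W_0^{1,2}(\Omega),\ \|\nabla u\|_2\le1}\int_\Omega e^{4\pi u^2}dx<\infty ,
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p$. Adimurthi and O. Druet \cite{AD} showed that the exponent may be
raised to $4\pi u^2(1+\alpha\|u\|_2^2)$ as long as $\alpha$ stays below the first Dirichlet eigenvalue
$\lambda_1(\Omega)$. C. Tintarev \cite{Tintarev} found the stronger form
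\begin{equation}\label{Tint}
\sup_{u\in W_0^{1,2}(\Omega),\ \|\nabla u\|_2^2-\alpha\|u\|_2^2\le1}\int_\Omega e^{4\pi u^2}dx<\infty,
\qquad 0\le\alpha<\lambda_1(\Omega).
\end{equation}
For the analogue of (\ref{TM}) on closed manifolds, see L. Fontana \cite{Fontana}.

That (\ref{TM}) has an extremal function is due to L. Carleson and A. Chang \cite{CC} for a disc, to
M. Struwe \cite{Struwe} for domains near a disc, and to M. Flucher \cite{Flucher} in general.
Y. Li \cite{Li} settled the case of closed surfaces. Y. Yang \cite{Yang} proved that (\ref{Tint}) has an extremal
function for every $0\le\alpha<\lambda_1(\Omega)$, and extended this to higher eigenvalues and to closed
surfaces. V. H. Nguyen \cite{Nguyen} treated (\ref{Tint}) in higher dimensions. The question is delicate:
G. Mancini and P.-D. Thizy \cite{MT} showed that the original inequality of \cite{AD} has no extremal
function when $\alpha$ is near $\lambda_1(\Omega)$.

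All proofs of Yang's theorems known to us use blow-up analysis. In \cite{Yang} one maximizes subcritical
functionals, applies the lemma of P.-L. Lions \cite{Lions}, rescales the Euler--Lagrange equations, and
identifies the limit through the classification of solutions of Liouville's equation. One then rules out blow-up at
the boundary, proves convergence to a Green function, and invokes the Carleson--Chang estimate. The
test functions are glued from a bubble and the Green function, and projected onto the constraint space.

Other routes are available for (\ref{TM}) on a disc. S. Iula and G. Mancini \cite{IM} deduced the
Carleson--Chang estimate from Onofri's inequality, though their results on surfaces still use blow-up
analysis. G. Mancini and L. Martinazzi \cite{MM} obtained extremal functions from energy expansions of
radial solutions. Recently J. Li and W. Sun \cite{LS} obtained them on balls from a one-dimensional dual
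problem, built on the Gibbs variational principle and monotone transport. These arguments depend on radial symmetry.

Our aim is to prove all four theorems of \cite{Yang} by one direct argument. We keep the scheme of
\cite{CC,Flucher}, which is to bound the functional along noncompact sequences and then exceed the bound.
The bound, and the term by which it is exceeded, are those of \cite{Yang}. The difference lies in how they
are obtained. We take from \cite{CC,IM} the idea that an inequality of Onofri type supplies the sharp constant.
We use it in the dual form due to E. Carlen and M. Loss \cite{CL} and W. Beckner \cite{Beckner}, with
Gibbs densities, as in that duality and in \cite{LS}. Our estimate (\ref{two}) for two level sets is a counterpart, for the
Green kernel, of the comparison of two points in the one-dimensional lemmas of Moser \cite{Moser} and
D. Adams \cite{Adams}. The localization in Step 3 is in the spirit of the improved inequality of W. Chen and C. Li
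\cite{ChenLi}.

\section{Main Results}

We begin with domains. Write $\lambda_1(\Omega)<\lambda_2(\Omega)<\cdots$ for the distinct Dirichlet
eigenvalues of $-\Delta$. For an integer $\ell\ge0$, let $E_\ell$ be the sum of the first $\ell$
eigenspaces, with $E_0=\{0\}$, and put
\[
E_\ell^\perp=\Big\{u\in W_0^{1,2}(\Omega):\int_\Omega uv\,dx=0\ \text{for all } v\in E_\ell\Big\},\qquad
\|u\|_{1,\alpha}=\big(\|\nabla u\|_2^2-\alpha\|u\|_2^2\big)^{1/2}.
\]
If $0\le\alpha<\lambda_{\ell+1}(\Omega)$, then $\|\cdot\|_{1,\alpha}$ is a Hilbert norm on $E_\ell^\perp$,
equivalent to the Sobolev norm.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $\ell\ge0$ and $0\le\alpha<\lambda_{\ell+1}(\Omega)$. Then
\[
\sup_{u\in E_\ell^\perp,\ \|u\|_{1,\alpha}\le1}\int_\Omega e^{4\pi u^2}dx
\]
is finite, and is attained by a function $u_0\in E_\ell^\perp\cap C^1(\overline\Omega)$ with $\|u_0\|_{1,\alpha}=1$.
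\end{theorem}

The case $\ell=0$ is Theorem 1 of \cite{Yang}, and the case $\ell\ge1$ is Theorem 2 there.

Next let $(\Sigma,g)$ be a compact connected Riemannian surface without boundary, and let
$\lambda_1(\Sigma)<\lambda_2(\Sigma)<\cdots$ be the distinct positive eigenvalues of its Laplace--Beltrami operator.
Define $E_\ell$, $E_\ell^\perp\subset W^{1,2}(\Sigma)$ and $\|\cdot\|_{1,\alpha}$ as above, using $\nabla_g$ and $dv_g$.

\begin{theorem}\label{thm2}
Let $\ell\ge0$ and $0\le\alpha<\lambda_{\ell+1}(\Sigma)$. Then
\[
\sup_{u\in E_\ell^\perp,\ \int_\Sigma u\,dv_g=0,\ \|u\|_{1,\alpha}\le1}\int_\Sigma e^{4\pi u^2}dv_g
\]
is finite, and is attained by a function $u_0\in E_\ell^\perp\cap C^1(\Sigma)$ with $\int_\Sigma u_0\,dv_g=0$ and
$\|u_0\|_{1,\alpha}=1$.
\end{theorem}

This is Theorems 3 and 4 of \cite{Yang}. In both settings the proof also shows that every maximizing sequence has a
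subsequence converging in $W^{1,2}$.

Apart from real analysis and the linear theory of the Laplacian, we quote only the Riesz rearrangement inequality
\cite[Theorem 3.7]{LL}: if $\rho\ge0$ is integrable on $\R^2$, $\rho^*$ is its symmetric decreasing rearrangement,
and $k\ge0$ is radial, nonincreasing and compactly supported, then
\[
\iint k(x-y)\rho(x)\rho(y)\,dxdy\le\iint k(x-y)\rho^*(x)\rho^*(y)\,dxdy .
\]
By a \emph{density} we mean a bounded function $\rho\ge0$ with bounded support and integral one. For a density on
$\R^2$ put
\[
\cF(\rho)=\iint\log\frac1{|x-y|^2}\,\rho(x)\rho(y)\,dxdy-\int\rho\log\rho\,dx .
\]
Part (i) of the following lemma is the logarithmic Hardy--Littlewood--Sobolev inequality of \cite{CL,Beckner},
and part (ii) concerns truncations of its optimizers. One computation gives both, so we include it.

\begin{lemma}\label{HLS}
\textup{(i)} Every density satisfies $\cF(\rho)\le\log(\pi e)$.

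\textup{(ii)} For $0<t\le1$, the function
\[
\rho_t(x)=\frac{t^2(1+t)}{(t^2+\pi|x|^2)^2}\,\one_{\{\pi|x|^2<t\}}
\]
is a density, and $\cF(\rho_t)\ge\log(\pi e)-2t$.
\end{lemma}

\begin{proof}
The Riesz inequality with $k(x)=\log^+(L^2/|x|^2)$ and $L$ large gives $\cF(\rho)\le\cF(\rho^*)$. So let
$\rho(x)=f(\pi|x|^2)$, where $f$ is positive on an interval $(0,s_0)$ and zero beyond it. On $(0,s_0)$ put
\[
M(s)=\int_0^sf,\qquad q=\frac{M(1-M)}{sf}.
\]
The mean of $\log|x-y|$ over the circle $|y|=r$ is $\log\max\{|x|,r\}$. Hence
\[
\begin{aligned}
\cF(\rho)-\log\pi&=-\int_0^{s_0}(2M\log s+\log f)f\,ds\\
&=\int_0^{s_0}\Big((1-2M)\log s+\log q-\log\big(M(1-M)\big)\Big)f\,ds .
\end{aligned}
\]
Since $(1-2M)f=(M(1-M))'$, integration by parts turns the first term into $-\int qf\,ds$. The last term
contributes $-\int_0^1\log(m(1-m))\,dm=2$. Therefore
\begin{equation}\label{deficit}
\cF(\rho)=\log(\pi e)-\int_0^{s_0}(q-1-\log q)f\,ds ,
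\end{equation}
which proves (i). For $\rho_t$ we have $s_0=t$, $M=(1+t)s/(t^2+s)$, $q=1-s/t$ and $f\le2t^2/s^2$. So $M(t)=1$, and the integral in
(\ref{deficit}) is at most
\[
\int_0^t\frac{2t^2}{s^2}\sum_{j\ge2}\frac{(s/t)^j}{j}\,ds=2t\sum_{j\ge2}\frac1{j(j-1)}=2t .\qedhere
\]
\end{proof}

Theorem \ref{thm1} is proved in Section 3. Section 4 checks that the same proof gives Theorem \ref{thm2}.

\section{The Euclidean case}

Write $\cH=E_\ell^\perp$, with norm $\|\cdot\|=\|\cdot\|_{1,\alpha}$ and inner product
$\langle\cdot,\cdot\rangle$, and set
\[
J(u)=\int_\Omega e^{4\pi u^2}dx,\qquad S=\sup_{u\in\cH,\ \|u\|\le1}J(u)\in(0,\infty].
\]
The letter $C$ denotes constants depending only on $\Omega$, $\ell$ and $\alpha$. The domain, the parameter
$\alpha$ and the orthogonality conditions enter through the Green function, which we describe first.

\medskip\noindent\textit{Proof of Theorem \ref{thm1}.}

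\step{Step 1. The Green function}

Let $(e_j)$ be an orthonormal basis of $L^2(\Omega)$ of Dirichlet eigenfunctions, with eigenvalues $\mu_j$.
Define $T:L^2(\Omega)\to\cH$ by $Te_j=e_j/(\mu_j-\alpha)$ if $e_j\in\cH$, and $Te_j=0$ otherwise. Then
\begin{equation}\label{T}
\langle Tf,u\rangle=\int_\Omega fu\,dx\qquad\text{for all } f\in L^2(\Omega),\ u\in\cH .
\end{equation}
We claim that $T$ has a symmetric kernel $G$, continuous off the diagonal, and that there is a number $A$ with the
following properties.
\begin{itemize}
\item[(G1)] $4\pi|G(x,y)|\le\log|x-y|^{-2}+C$ for all $x,y\in\Omega$.
\item[(G2)] Given $\epsilon>0$, each $p\in\overline\Omega$ has a neighborhood $U$ such that
$4\pi|G(x,y)|\le\log|x-y|^{-2}+4\pi A+\epsilon$ for $x,y\in U\cap\Omega$.
\item[(G3)] For some $p_0\in\Omega$, $4\pi G(x,y)=\log|x-y|^{-2}+4\pi A+O(r^{1/2})$ for $x,y\in B_r(p_0)$, as $r\to0$.
\end{itemize}

Let $T_0=(-\Delta)^{-1}$, and let $G_0(x,y)=-\frac1{2\pi}\log|x-y|+h_0(x,y)\ge0$ be its kernel. Comparing
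eigenvalues, we find $T=T_0+T_0QT_0$, where $Q$ is the bounded operator on $L^2(\Omega)$ that multiplies $e_j$ by
$\alpha\mu_j/(\mu_j-\alpha)$ if $e_j\in\cH$, and by $-\mu_j$ otherwise. So $T$ has the kernel
\begin{equation}\label{kernel}
G=G_0+R,\qquad R(x,y)=\big(QG_0(x,\cdot),G_0(y,\cdot)\big)_{L^2}.
\end{equation}
As $T_0$ maps $L^2$ boundedly into $W^{2,2}\subset C^{1/2}(\overline\Omega)$, the map $x\mapsto G_0(x,\cdot)\in L^2$ is
$\frac12$-H\"older. Thus $R\in C^{1/2}(\overline\Omega\times\overline\Omega)$, and in particular $G\ge-C$.

The function $h_0$ is smooth in $\Omega\times\Omega$, and $h_0(x,\cdot)$ is harmonic with boundary values
$\frac1{2\pi}\log|x-\cdot|$. Hence $h_0\le C$. If $p\in\partial\Omega$ and $|x-p|<\eta$, then $h_0(x,\cdot)$ lies below the
harmonic extension of $\frac1{2\pi}\log(\eta+|p-\cdot|)$, which is continuous on $\overline\Omega$ and equals
$\frac1{2\pi}\log\eta$ at $p$. Hence $h_0(x,y)\to-\infty$ as $x,y\to p$. It follows that $(h_0+R)(x,x)$ attains its
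maximum $A$ at some $p_0\in\Omega$. This gives (G3), and also (G1) and (G2) with $G$ in place of $|G|$. The
corresponding bounds for $-G$ follow from $G\ge-C$.

We record two consequences. Let $\rho\ge0$ be bounded, $\|u\|\le1$ and $f=\rho\,\mathrm{sgn}\,u$. By (\ref{T}),
$\int\rho|u|\,dx=\langle Tf,u\rangle\le\|Tf\|$ and $\|Tf\|^2=\int fTf\,dx$. So
\begin{equation}\label{CS}
\Big(\int_\Omega\rho|u|\,dx\Big)^2\le\iint|G(x,y)|\rho(x)\rho(y)\,dxdy .
\end{equation}
Next, if $\rho\le N$ is a density on $\Omega$, then (G1) gives
\begin{equation}\label{rough}
4\pi\int_\Omega|G(x,y)|\rho(y)\,dy\le\log N+N\int_\Omega\log^+\frac1{N|x-y|^2}\,dy+C\le\log N+C .
\end{equation}

\step{Step 2. Comparison of two level sets}

Let $\|u\|\le1$, and put $m(a)=e^{4\pi a^2}|\{|u|\ge a\}|$. We show that
\begin{equation}\label{two}
m(a)^3m(b)\le Ce^{-8\pi a(b-a)}\qquad\text{for } 0\le a\le b .
\end{equation}
We may assume that $X=\{|u|\ge a\}$ and $Y=\{|u|\ge b\}$ have positive measure. Apply (\ref{CS}) to
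$\rho=\one_X/|X|+\one_Y/|Y|$. The right side expands into four terms. Three of them contain $\one_X/|X|$, and we
estimate these by (\ref{rough}) with $N=1/|X|$. For the fourth we take $N=1/|Y|$. The result is
\[
4\pi(a+b)^2\le3\log\frac1{|X|}+\log\frac1{|Y|}+C .
\]
This is (\ref{two}), because $(a+b)^2-3a^2-b^2=2a(b-a)$.

Fix $\theta>0$. Taking $a=b$ in (\ref{two}) shows that $m$ is bounded, so we can choose a level
$c=c(u)\ge\theta$ with $m(c)\ge\frac12\sup_{a\ge\theta}m(a)$. If $a\ge\theta$ and $|a-c|\ge\theta$, then
\[
m(a)\le2\min\{m(a),m(c)\}\le Ce^{-2\pi\min\{a,c\}|a-c|}\le Ce^{-\pi\theta\max\{a,c\}} .
\]
The last step holds because $\min\{a,c\}$ and $|a-c|$ are both at least $\theta$ and have sum $\max\{a,c\}$.
By Fubini's theorem,
\[
\int_{\{a\le|u|<b\}}e^{4\pi u^2}dx\le m(a)+\int_a^b8\pi s\,m(s)\,ds\qquad(0\le a<b\le\infty).
\]
Hence, with a constant $C_\theta$ independent of $u$,
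\begin{gather}
\int_{\{\theta\le|u|<c-\theta\}}e^{4\pi u^2}dx\le C_\theta e^{-\theta c},\label{middle}\\
\int_{\{|u|\ge a\}}e^{4\pi u^2}dx\le C_\theta e^{-\theta a}\qquad\text{for all } a\ge c+\theta .\label{tail}
\end{gather}

\step{Step 3. Upper bound estimate}

Put $\Lambda=|\Omega|+\pi e^{1+4\pi A}$. We show that if $\|u_k\|\le1$ and $c_k=c(u_k)\to\infty$, then
\begin{equation}\label{upper}
\limsup_{k\to\infty}J(u_k)\le e^{4\pi\theta^2}\Lambda .
\end{equation}
Let $W_k=\{c_k-\theta\le|u_k|<c_k+\theta\}$ and $Z_k=\int_{W_k}e^{4\pi u_k^2}dx$. By (\ref{middle}) and (\ref{tail}),
\[
J(u_k)\le e^{4\pi\theta^2}|\Omega|+Z_k+o(1).
\]
So it suffices to prove $Z:=\limsup Z_k\le\pi e^{1+4\pi A+4\pi\theta^2}$. We may assume $Z\in(0,\infty]$. Passing to a subsequence, we may also
assume that $Z_k\to Z$, and that the probability measures $Z_k^{-1}e^{4\pi u_k^2}\one_{W_k}dx$ converge weakly
to a probability measure $\nu$ on $\overline\Omega$.

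The measure $\nu$ is a point mass. Otherwise there are open sets $V_1,V_2$ of positive $\nu$-measure at
positive distance from each other. For large $k$, the sets $X_i=W_k\cap V_i$ then satisfy
$|X_i|\ge\delta e^{-4\pi(c_k+\theta)^2}$, with $\delta>0$ independent of $k$. Apply (\ref{CS}) to
$\rho=\one_{X_1}/|X_1|+\one_{X_2}/|X_2|$. The two mixed terms are bounded by (G1), and the other two are estimated by
(\ref{rough}). We get
\[
16\pi(c_k-\theta)^2\le8\pi(c_k+\theta)^2+O(1),
\]
which is false for large $k$.

Thus $\nu=\delta_p$ for some $p\in\overline\Omega$. Given $\epsilon>0$, take $U$ from (G2), and put
\[
Z_k'=\int_{W_k\cap U}e^{4\pi u_k^2}dx=(1+o(1))Z_k,\qquad \rho=\frac{e^{4\pi u_k^2}}{Z_k'}\,\one_{W_k\cap U}.
\]
Then $\rho$ is a density, and (\ref{CS}), (G2) and Lemma \ref{HLS}(i) give
\[
\begin{aligned}
4\pi\Big(\int\rho|u_k|\,dx\Big)^2&\le\int\rho\log\rho\,dx+\log(\pi e)+4\pi A+\epsilon\\
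&=4\pi\int\rho u_k^2\,dx-\log Z_k'+\log(\pi e)+4\pi A+\epsilon .
\end{aligned}
\]
Now $\int\rho u_k^2\,dx-(\int\rho|u_k|\,dx)^2$ is the variance of $|u_k|$ with respect to $\rho$. It is at most $\theta^2$,
since $|u_k|$ is within $\theta$ of $c_k$ on $W_k$. Hence $Z_k'\le\pi e^{1+4\pi A+4\pi\theta^2+\epsilon}$.
Letting $k\to\infty$ and then $\epsilon\to0$ proves (\ref{upper}).

\step{Step 4. Test functions}

We show that
\begin{equation}\label{strict}
S>\Lambda .
\end{equation}
Take the point $p_0$ of (G3) as the origin. For small $t>0$, the density $\rho_t$ of Lemma \ref{HLS} lives on a
disc $D_t\subset\Omega$ of area $t$. Put
\[
\gamma_t=\|T\rho_t\|,\qquad \phi_t=T\rho_t/\gamma_t .
\]
By (\ref{T}), $\gamma_t^2=\iint G(x,y)\rho_t(x)\rho_t(y)\,dxdy$. So (G3) and (\ref{rough}) give $0<\gamma_t^2\le C\log(1/t)$.
Moreover $\phi_t\in\cH$, $\|\phi_t\|=1$ and $\int\rho_t\phi_t\,dx=\gamma_t$.

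On $D_t$ we use Jensen's inequality twice, then (G3) and Lemma \ref{HLS}(ii):
\[
\begin{aligned}
\log\int_{D_t}e^{4\pi\phi_t^2}dx&\ge\int_{D_t}\rho_t\,(4\pi\phi_t^2-\log\rho_t)\,dx
\ge4\pi\gamma_t^2-\int\rho_t\log\rho_t\,dx\\
&\ge\cF(\rho_t)+4\pi A-Ct^{1/4}\ge\log(\pi e)+4\pi A-Ct^{1/4}.
\end{aligned}
\]
Outside $D_t$ we use $e^s\ge1+s$:
\[
\int_{\Omega\setminus D_t}e^{4\pi\phi_t^2}dx\ge|\Omega|-t+\frac{4\pi}{\gamma_t^2}\int_{\Omega\setminus D_t}(T\rho_t)^2dx .
\]
As $t\to0$, $T\rho_t(x)\to G(x,p_0)$ for $x\ne p_0$, and $G(x,p_0)>0$ near $p_0$. By Fatou's lemma, the last integral
stays bounded away from zero. Adding the two estimates, we obtain $\kappa>0$ such that, for all small $t$,
\[
J(\phi_t)\ge\Lambda+\frac{\kappa}{\log(1/t)}-Ct^{1/4}.
\]
The right side exceeds $\Lambda$ when $t$ is small, which proves (\ref{strict}).

\step{Step 5. Existence and regularity of extremal functions}

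By (\ref{strict}) we can fix $\theta>0$ with $e^{4\pi\theta^2}\Lambda<S$. Let $\|u_k\|\le1$ and $J(u_k)\to S$. By
(\ref{upper}), no subsequence of $c(u_k)$ tends to infinity. So the levels $c(u_k)$ are bounded, and (\ref{tail}) shows that the
functions $e^{4\pi u_k^2}$ are uniformly integrable. Along a subsequence, $u_k\to u_0$ weakly in $\cH$ and almost
everywhere. Vitali's theorem gives
\[
J(u_0)=S<\infty,\qquad \|u_0\|\le1 .
\]
Since $S>|\Omega|$, we have $u_0\ne0$. Then $\|u_0\|=1$, for otherwise $J(u_0/\|u_0\|)>S$. In particular the
subsequence converges in norm.

It remains to check regularity. Given $u\in\cH$ and $q>0$, write $u=v+w$, where $v\in\cH$ is a finite sum of
eigenfunctions and $2q\|w\|^2\le4\pi$. As $v$ is bounded and $S<\infty$, the function
$e^{qu^2}\le e^{2qv^2}e^{2qw^2}$ is integrable. Hence $f=u_0e^{4\pi u_0^2}$ lies in every $L^q$ with $q<\infty$, and for each $w\in\cH$ we may
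differentiate $J((u_0+sw)/\|u_0+sw\|)$ under the integral sign at $s=0$. This gives
$\int fw\,dx=\lambda\langle u_0,w\rangle$, where $\lambda=\int fu_0\,dx>0$. Thus $u_0=\lambda^{-1}Tf$, that is,
\[
-\Delta u_0=\alpha u_0+\lambda^{-1}(f-Pf),
\]
where $P$ is the $L^2$-projection onto $E_\ell$. The right side lies in $L^4(\Omega)$, so
$u_0\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. \hfill$\Box$

\section{The Riemannian surface case}

Only Step 1 needs attention. We verify (G1)--(G3) in local coordinates that preserve area, so that
Lemma \ref{HLS} applies as it stands. Let $d$ denote the geodesic distance.

\medskip\noindent\textit{Proof of Theorem \ref{thm2}.}
Let $\cH=\{u\in E_\ell^\perp:\int_\Sigma u\,dv_g=0\}$, and define $T$ from the eigenfunctions as before. Let
$T_0$ be the inverse of the nonnegative Laplace--Beltrami operator on functions of mean zero, extended by zero on
constants, and let $G_0$ be its kernel. Then (\ref{T}) and (\ref{kernel}) hold unchanged, and
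$R\in C^{1/2}(\Sigma\times\Sigma)$.

Fix $p\in\Sigma$, and take isothermal coordinates $z$ centered at $p$, with $g=e^{\omega}|dz|^2$ and $\omega(0)=0$. The function
$G_0(x,y)+\frac1{2\pi}\log|z(x)-z(y)|$ has constant Laplacian in each variable, so it is smooth near $(p,p)$. Since
$d(x,y)=(1+O(r))|z(x)-z(y)|$ for $x,y\in B_r(p)$, there is a number $A_p$ such that
\begin{equation}\label{expansion}
G(x,y)+\frac1{2\pi}\log d(x,y)=A_p+O(r^{1/2})\qquad\text{for distinct } x,y\in B_r(p).
\end{equation}
The left side is continuous off the diagonal and has a limit at each point of the diagonal. It therefore extends
continuously to $\Sigma\times\Sigma$, and $A=\max_pA_p$ is attained at some $p_0$. This gives $G\ge-C$, and
(G1) with $d(x,y)$ in place of $|x-y|$. The estimate (\ref{CS}) is unchanged, and (\ref{rough}) still holds because
$\mathrm{Vol}_g(B_r(x))\le Cr^2$.

Near $p$ we now use the coordinates
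\[
\xi=\Big(\int_0^{z_1}e^{\omega(s,z_2)}ds,\ z_2\Big).
\]
They satisfy $dv_g=d\xi$, and $\partial\xi/\partial z$ is the identity at $0$. So
$d(x,y)=(1+O(r))|\xi(x)-\xi(y)|$ for $x,y\in B_r(p)$. By (\ref{expansion}), properties (G2) and (G3) hold with
$|x-y|$ read as $|\xi(x)-\xi(y)|$.

In Steps 3 and 4, Lemma \ref{HLS} is applied only to densities supported in an arbitrarily small neighborhood of one
point, where these coordinates are available. Steps 2--5 therefore hold with $\Sigma$ in place of $\Omega$ and
$\overline\Omega$, with $dv_g$ in place of $dx$, and with $\Lambda=\mathrm{Vol}_g(\Sigma)+\pi e^{1+4\pi A}$. In the final equation, $P$ is
the projection onto the sum of $E_\ell$ and the constants. \hfill$\Box$

\end{document}
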